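\documentclass[12pt, oneside]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\id{1\!\!1}
\newcommand\graph[1]{[\![#1]\!]}
\newcommand\ioo[1]{\mathopen{]\!]}#1\mathclose{[\![}}
\newcommand\ioc[1]{\mathopen{]\!]}#1\mathclose{]\!]}}
\newcommand\ico[1]{\mathopen{[\![}#1\mathclose{[\![}}
\newcommand\wt{\widetilde}
\newcommand\F{{\mathcal F}}
\newcommand\G{{\mathcal G}}
\newcommand\T{{\mathcal T}}
\newcommand\ff{{\mathbb F}}
\renewcommand\P{\mathbb P}
\newcommand\Q{\mathbb Q}
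\newcommand\R{\mathbb R}
\newcommand\E{\mathbb E}
\newcommand\Can{\mathsf C}

\begin{document}

\title{Scattered filtrations and thick honest times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The paper determines the filtrations in which every honest time is thin, i.e., is covered by countably many stopping times. To an arbitrary filtration we attach a closed optional set $\Sigma$, and we call the filtration scattered if $\Sigma$ is countable. We show that this condition is necessary and sufficient for each of the following properties: all honest times are thin; all progressive processes are optional; $\F_{\tau+}=\F_\tau$ for all honest times $\tau$; every martingale is locally of finite variation outside a countable set; all semimartingale local times vanish. The key result is an exact section theorem: any optional set $H$ contains an honest time which avoids all stopping times and is finite precisely when $H\cap\Sigma$ is uncountable. Only the usual conditions are assumed. We derive explicit criteria for L\'evy and Markov filtrations.
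\end{abstract}

\section{Introduction}

The paper studies which filtrations can carry an honest time that avoids all stopping times. Honest times, introduced into the enlargement of filtrations by Barlow \cite{barlow} and by Jeulin and Yor (see \cite{j}), are the ends of optional sets. Following Aksamit, Choulli and Jeanblanc \cite{acj}, a random time is \emph{thin} if countably many stopping times cover its graph, and \emph{thick} if it avoids every stopping time. Each random time splits into a thin and a thick part.

For honest times the two parts lead to different theories. Enlargement with a thin time reduces to enlargement with a countable partition \cite[Theorem 3.2]{acj}. Thick honest times are times of maximum of suitable positive local martingales, as shown by Nikeghbali and Yor \cite{ny} and Kardaras \cite{kardaras}. To know when the second theory has any content, one has to know when thick honest times exist. Two implications are proved in \cite[Theorem 6.8]{acj}:
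\begin{equation}\label{known}
\begin{gathered}
\text{$\ff$ is a jumping filtration}\ \Longrightarrow\ \text{all honest times are thin}\\
\Longrightarrow\ \text{all continuous local martingales are constant.}
\end{gathered}
\end{equation}
Between these two classes, thick honest times were exhibited in particular filtrations, those of Az\'ema's martingale \cite{acj} and of some L\'evy processes of infinite variation \cite{kardaras}. We shall see that neither implication can be reversed, and we give the necessary and sufficient condition.

The same condition answers several questions from the general theory of processes. The first is when the progressive and optional $\sigma$-fields coincide. They do for filtrations of discrete type \cite[Chapter V]{hwy}, and they do not for Brownian motion, where the left ends of the excursion intervals give the classical counterexample \cite[IV.91]{dm}. The second concerns the $\sigma$-fields $\F_\tau\subset\F_{\tau+}$ generated at an honest time by optional and by progressive processes. Barlow, \'Emery, Knight, Song and Yor \cite{beksy} proved that in a Brownian filtration they differ by at most one event, and one may ask when they never differ. The third concerns the paths of martingales. Jacod and Skorokhod \cite{js} showed that all martingales have finite variation exactly in jumping filtrations, and Hannig \cite{hannig} studied filtrations without continuous martingales. Local times can exist without continuous martingales, and one may ask when they all vanish. We know of no earlier characterisation for any of these three questions.

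In Section \ref{s:def} we introduce the \emph{diffuse set} $\Sigma$ of a filtration $\ff$. Informally, it consists of the instants around which the incoming information has no conditional atom. In Definition \ref{d:scattered} we call $\ff$ \emph{scattered} when $\Sigma$ is countable.

In Section \ref{s:section} we prove Theorem \ref{t:section}, a section theorem for thick honest times. An optional set $H$ contains a thick honest time which is finite on the whole event $\{H\cap\Sigma\text{ is uncountable}\}$, and no larger event is possible. The construction uses no particular martingale. We extract conditionally fair coins from the filtration, place them in the gaps of a random Cantor set, and let them steer a binary search.

In Section \ref{s:sign} we modify the search by a majority rule. Theorem \ref{t:sign} shows that every filtration which is not scattered carries an honest time immediately after which a new fair sign is revealed, as the sign of an excursion is revealed after a last Brownian zero.

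In Section \ref{s:link} we reach the main result, Theorem \ref{t:main}. It says, locally on any optional set, that the following properties are equivalent:
\begin{itemize}
\item $\ff$ is scattered;
\item all honest times are thin;
\item all progressive processes are optional;
\item $\F_{\tau+}=\F_\tau$ for all honest times $\tau$;
\item every martingale is locally of finite variation outside a countable set;
\item all local times of semimartingales vanish.
\end{itemize}
We then make the condition explicit for independent coins, L\'evy processes and strong Markov processes. The classical results which we use are stated in Appendix \ref{a:tools}.

\section{A definition and some properties of scattered filtrations}\label{s:def}

Throughout, $(\Omega,\G,\P)$ is a complete probability space and $\ff=(\F_t)_{t\ge0}$ is a filtration under the usual conditions. No separability is assumed. We identify events which differ by a null set, and random sets or processes which differ on an evanescent set. Martingales and semimartingales are c\`adl\`ag. A set $H\subset\Omega\times\R_+$ is called \emph{countable} if almost all its sections are at most countable, and \emph{thin} if it is a countable union of graphs of stopping times. An increasing process $K$ is \emph{carried by} $H$ if $\int\id_{H^c}\,dK=0$. We write $G\cdot X$ for integrals over $(0,t]$.

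If $V$ is an integrable increasing process, not necessarily adapted, its dual optional projection $V^o$ satisfies
\begin{equation}\label{e:zero}
V_\infty=0\quad\text{on}\quad\{V^o_\infty=0\}.
\end{equation}
Indeed, for $T=\inf\{t:V^o_t>0\}$ the optional set $\ico{0,T}$ is not charged by $dV^o$, hence not by $dV$.

A random time $\tau:\Omega\to[0,\infty]$ is \emph{honest} if, for each $t>0$, it agrees on $\{\tau<t\}$ with an $\F_t$-measurable variable $\tau_t$. It is \emph{thin} if its graph $\graph\tau\subset\Omega\times\R_+$ lies in a thin set, and \emph{thick} if $\P(\tau=T<\infty)=0$ for all stopping times $T$. Its restriction to an event $E$ equals $\tau$ on $E$ and $\infty$ elsewhere. Restrictions of honest times are honest.

We denote by $Z$ and $\wt Z$ the optional projections of $\id_{\ico{0,\tau}}$ and $\id_{\graph{0,\tau}}$, and by $A^o$ the dual optional projection of $\id_{\ico{\tau,\infty}}$. Then $m:=Z+A^o$ is a martingale and $\wt Z-Z=\Delta A^o$. We use three facts from \cite[Theorems 5.2, 5.5 and 6.2]{acj}. A time is thick if and only if $A^o$ is continuous and starts from $0$. Any time has a thin restriction and a thick restriction to two complementary events, called its thin and thick parts. A thick honest time satisfies $Z_\tau=1$ on $\{\tau<\infty\}$.

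We can now define the central object of the paper.

\begin{definition}\label{d:scattered}
Let $0\le s\le t$. An event $B\in\G$ is \emph{$(s,t)$-idle} if $\F_s$ and $\F_t$ coincide on $B$, i.e., if for each $G\in\F_t$ there is $G'\in\F_s$ with $G\cap B=G'\cap B$ a.s. Let $D_{s,t}$ be the essential union of the $(s,t)$-idle events. The \emph{diffuse set} $\Sigma$ of $\ff$ is the complement in $\Omega\times\R_+$ of
\[
O:=\bigcup_{0\le s<t,\ s,t\text{ rational}}D_{s,t}\times(s,t).
\]
The filtration $\ff$ is \emph{scattered} if $\Sigma$ is countable.
\end{definition}

The set $\Sigma$ has closed sections and depends on $\P$ only through its null sets. The name comes from the fact that a closed subset of $\R$ is countable if and only if it is scattered. Each $D_{s,t}$ is a countable union of $(s,t)$-idle events. On an $(s,t)$-idle event, every $\F_t$-measurable variable with values in a Polish space agrees a.s.\ with an $\F_s$-measurable one.

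\begin{remark}\label{r:jumping}
A filtration is jumping \cite{js} if there are stopping times $0=\theta_0\le\theta_1\le\cdots\uparrow\infty$ such that $\F_t$ and $\F_{\theta_n}$ coincide on $\{\theta_n\le t<\theta_{n+1}\}$ for all $n$ and $t$. Then $\{\theta_n\le s,\ t<\theta_{n+1}\}$ is $(s,t)$-idle, so that $\Sigma\subset\bigcup_n\graph{\theta_n}$. Jumping filtrations are therefore scattered.
\end{remark}

The next result shows that outside $\Sigma$ every filtration behaves like a jumping one. The computation for (c) is the familiar one for jumping filtrations.

\begin{proposition}\label{p:idle}
(a) The sets $O$ and $\Sigma$ are optional.\\
(b) If $X$ is progressive, then $X\id_O$ is optional.\\
(c) Every martingale has finite variation in a neighbourhood of each point of $O$.\\
(d) The graph of a thick honest time is contained in $\Sigma$.
\end{proposition}

\begin{proof}
Fix rationals $s<t$ and an $(s,t)$-idle event $B$. Put
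\[
z_u:=\P(B|\F_u),\qquad R:=\inf\{u\ge s:z_u=0\}\wedge t .
\]
By (A1), $R=t$ on $B$, and $\{R>u\}=\{z_u>0\}$ for $u\in[s,t)$. Since $\E[z_u\id_N]=\P(N\cap B)$ for $N\in\F_u$, we have, for such $u$,
\begin{equation}\label{e:hull}
N\in\F_u\ \text{ and }\ \P(N\cap B)=0\quad\Longrightarrow\quad\P(N\cap\{R>u\})=0.
\end{equation}

(a) Let $G\in\F_u$, and let $G'\in\F_s$ agree with $G$ on $B$. By \eqref{e:hull} with $N=G\triangle G'$, the two events agree on $\{R>u\}$. Thus $\{R>u\}$ is $(s,u)$-idle. Letting $u$ run over the rationals, we get
\[
B\times(s,t)\subset\ioo{s,R}\subset O.
\]
Hence $O$ is a countable union of intervals of the form $\ioo{s,R}$, and it is optional. It suffices to prove (b) and (c) on one such interval.

(b) We may assume that $X$ is bounded. Its restriction to $\Omega\times[0,t]$ is $\F_t\otimes\mathcal B$-measurable. By the monotone class theorem it agrees on $B\times[0,t]$, up to an evanescent set, with an $\F_s\otimes\mathcal B$-measurable process $Y$. The process $Y\id_{\ioc{s,t}}$ is predictable. For a rational $u\in(s,t)$, the set
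\[
N:=\{X_r\ne Y_r\text{ for some }r\in(s,u]\}
\]
belongs to $\F_u$ by the measurable projection theorem, and $\P(N\cap B)=0$. By \eqref{e:hull}, $X=Y$ on $\ioo{s,R}$.

(c) Let $M$ be a martingale. For $u\in[s,t)$ set
\[
g_u:=\P(R>u|\F_s),\qquad h_u:=\E[M_t\id_{\{R>u\}}|\F_s].
\]
We choose versions such that $g$ is decreasing and right-continuous, and $h$ is a difference of two such processes. Since $B\subset\{R>u\}$, we have $g_u\ge z_s$, and $z_s>0$ on $\{R>s\}$. On $\{R>u\}$ the variable $M_u$ agrees with an $\F_s$-measurable variable $Y$, and $h_u=\E[M_u\id_{\{R>u\}}|\F_s]=Yg_u$. By right-continuity, $M=h/g$ on $\ico{s,R}$, and this process has finite variation.

(d) Let $\tau$ be honest, and let $Y$ be an $\F_s$-measurable variable which agrees with $\tau_t$ on $B$. On $B\cap\{s<\tau<t\}$, the time $\tau$ equals the stopping time $Y\vee s$. If $\tau$ is thick, this event is null. Countably many sets $B\times(s,t)$ cover $O$, and the claim follows.
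\end{proof}

\section{Thick honest times in an optional set}\label{s:section}

This section is devoted to the following section theorem. Unlike the optional section theorem, it involves no loss of probability.

\begin{theorem}\label{t:section}
Let $H$ be an optional set. There exists a thick honest time $\tau$ such that
\[
\graph\tau\subset H\qquad\text{and}\qquad\{\tau<\infty\}=\{H\cap\Sigma\text{ is uncountable}\}.
\]
Any thick honest time with graph in $H$ is infinite outside this event.
\end{theorem}

In the first subsection we build a continuous clock on $H\cap\Sigma$ and find fair coins between any two of its readings. In the second we turn coins into honest times. The proof is completed in the third.

\subsection{Clocks}
By a \emph{clock} we mean a continuous adapted increasing process $K$ with $K_0=0$ and $\zeta:=K_\infty<\infty$. That uncountable optional sets carry clocks goes back to Dellacherie \cite[Chapter VI]{del}. We also need to control the closed support, so we give a proof.

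\begin{lemma}\label{l:clock}
For any optional set $H$ there is a clock $K$, carried by $H$, such that $\{\zeta>0\}=\{H\text{ is uncountable}\}$ and the support of $dK$ lies in the union of $H$ and a thin set.
\end{lemma}

\begin{proof}
Write $H=\{(\omega,t):(\xi(\omega),t)\in\mathsf H\}$, where $\xi$ is a real random variable and $\mathsf H\subset\R\times\R_+$ is Borel. The pairs $(x,\mu)$ such that $\mu$ is a non-atomic probability on $\R_+$ with $\mu(\mathsf H_x)=1$ form a Borel set. Its projection is the set of those $x$ for which the section $\mathsf H_x$ is uncountable. By (A5) there is a universally measurable selection $x\mapsto\mu_x$. Put $V_t:=\mu_\xi([0,t])$ if $\mathsf H_\xi$ is uncountable, and $V:=0$ otherwise. Since $V$ is continuous, starts from $0$ and is carried by the optional set $H$, the same is true of $V^o$. Together with \eqref{e:zero}, this gives $\{V^o_\infty>0\}=\{H\text{ is uncountable}\}$.

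By (A2), there is a predictable set $H'$ such that $H\triangle H'$ lies in a thin set. Moreover $H'=\{Y\in\mathsf B\}$, where $Y$ is a sequence of continuous adapted processes and $\mathsf B\subset\R^{\mathbb N}$ is Borel. The process $V^o$ is carried by $H'$. The image under $Y$ of the finite measure $d\P\,dV^o$ is inner regular. Hence there are predictable sets $F_1\subset F_2\subset\cdots\subset H'$ with closed sections whose union carries $V^o$. Define
\[
S_0:=\infty,\qquad S_n:=\inf\{t:(\id_{F_n}\cdot V^o)_t>0\},\qquad
K:=\sum_{n\ge1}\id_{F_n\cap\ioc{S_n,S_{n-1}}}\cdot V^o .
\]
The stopping times $S_n$ decrease to a stopping time $S$, and $K$ is a clock with $dK\le dV^o$. If $V^o_\infty>0$, let $n$ be the first index with $S_n<\infty$. Then $\zeta\ge(\id_{F_n}\cdot V^o)_\infty>0$. Finally, $dK$ does not charge $[0,S]$, and on $(S_n,\infty)$ it is carried by the closed set $F_n$. Its support therefore lies in $H'\cup\graph S$.
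\end{proof}

Given a clock $K$, we set for $a\ge0$
\[
\gamma_a:=\inf\{t:K_t>a\},\qquad\T_a:=\F_{\gamma_a}.
\]
The $\gamma_a$ are stopping times and $\{\gamma_a<t\}=\{a<K_t\}$. On the event $\{\gamma_a<\infty\}=\{\zeta>a\}\in\T_a$, the point $\gamma_a$ belongs to the support of $dK$ and $K_{\gamma_a}=a$. A \emph{fair sign} is a variable which takes the values $\pm1$ with equal probabilities.

\begin{lemma}\label{l:coin}
Let $K$ be a clock carried by $\Sigma$, let $0\le a<b$, and let $\Q\ll\P$ be a probability with $\Q(\zeta>b)=1$. There is a $\T_b$-measurable variable with values $\pm1$ which, under $\Q$, is a fair sign independent of $\T_a$.
\end{lemma}

\begin{proof}
Suppose not. By (A4), the $\sigma$-fields $\T_a$ and $\T_b$ coincide up to $\Q$-null sets on some event $B$ with $\Q(B)>0$. Then they coincide up to $\P$-null sets on $B':=B\cap\{d\Q/d\P>0\}$. On $B'$ we have $K_{\gamma_a}=a<b=K_{\gamma_b}$. As $K$ is continuous, there are rationals $s<t$ such that
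\[
B'':=B'\cap\{\gamma_a<s,\ t<\gamma_b,\ K_s<K_t\}
\]
has positive probability. If $G\in\F_t$, then $G\cap\{t<\gamma_b\}\in\T_b$ agrees on $B'$ with some $G'\in\T_a$. So $G$ agrees on $B''$ with $G'\cap\{\gamma_a<s\}\in\F_s$. Thus $B''$ is $(s,t)$-idle, and on $B''$ the interval $(s,t)$ misses $\Sigma$. This contradicts $K_s<K_t$.
\end{proof}

\subsection{Honest times built on a binary tree}
Let $W$ be the set of finite words in the letters $0$ and $1$. We label the intervals $I_v=[l_v,r_v]$, $v\in W$, which appear in the construction of the triadic Cantor set $\Can$: $I_\emptyset=[0,1]$, and $I_{v0}$ and $I_{v1}$ are the left and right thirds of $I_v$. The middle third $(a_v,b_v):=(r_{v0},l_{v1})$ is the \emph{gap} of $v$. Distinct gaps are disjoint, so they are ordered from left to right. For $w\in W$, let $\Lambda(w)$ be the set of words $u$ such that $u0$ is a prefix of $w$. Then
\begin{equation}\label{e:order}
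a_u\ge r_w\ \text{ if }u\in\Lambda(w),\qquad b_u\le l_w\ \text{ if $u1$ is a prefix of $w$.}
\end{equation}

A family $(e_v)_{v\in W}$ of $\{0,1\}$-valued variables defines a path in $W$ and a point $U\in\Can$ by
\[
v_0:=\emptyset,\qquad v_{n+1}:=v_ne_{v_n},\qquad\{U\}:=\bigcap_nI_{v_n}.
\]
We say that the path turns left at $v_n$ if $e_{v_n}=0$, and right otherwise.

Suppose that $e_v$ is revealed while the clock crosses the gap of $v$. An observer who knows that $\gamma_U$ is in the past can then locate it, because the path must turn left at every coin not yet revealed. An observer who wants to stop at $\gamma_U$ has to guess infinitely many future coins. The next lemma makes this precise.

\begin{lemma}\label{l:tree}
Let $K$ be a clock and let $e_v$ be $\T_{b_v}$-measurable for each $v\in W$.\\
(a) The time $\gamma_U$ is honest. More precisely, the variables $e^t_v:=e_v\id_{\{b_v<K_t\}}$ are $\F_t$-measurable, and on $\{\gamma_U<t\}$ they define the same path as $(e_v)$.\\
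(b) Let $\Q\ll\P$ be a probability with $\Q(\zeta\in\Can\setminus\{0\})=0$. Assume that, $\Q$-a.s.\ for all $v\in W$ and $i\in\{0,1\}$,
\begin{equation}\label{e:fair}
e_v=0\ \text{ on }\{\zeta\le b_v\},\qquad\Q(e_v=i,\ \zeta>b_v\,|\,\T_{a_v})\le\tfrac12 .
\end{equation}
Then, $\Q$-a.s., the path turns left infinitely often and $\{\gamma_U<\infty\}=\{\zeta>0\}$. Moreover $\Q(\gamma_U=T<\infty)=0$ for every stopping time $T$.
\end{lemma}

\begin{proof}
(a) Since $\{b_v<K_t\}=\{\gamma_{b_v}<t\}$, the variable $e^t_v$ is $\F_t$-measurable. Assume that $\gamma_U<t$, i.e., $U<K_t$. If $e_{v_n}=0$, then $e^t_{v_n}=0$. If $e_{v_n}=1$, then $b_{v_n}\le U<K_t$ and $e^t_{v_n}=1$. So the two paths agree. If $U^t$ is the point defined by $(e^t_v)$, then $\gamma_{U^t}\wedge t$ is $\F_t$-measurable and equals $\gamma_U$ on $\{\gamma_U<t\}$.

(b) We work under $\Q$. The gaps of $w,w1,w11,\dots$ come in increasing order. By \eqref{e:fair} and successive conditioning, $e_u=1$ for the first $k$ of these words $u$ with probability at most $2^{-k}$. As $W$ is countable, the path turns left infinitely often.

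On $\{\zeta=0\}$ we have $\gamma_U=\infty$. On $\{\zeta>0\}$, each $l_{v_n}$ is either $0$ or of the form $b_u$ with $e_u=1$, so that $l_{v_n}<\zeta$. Hence $U\le\zeta$. Since $U\in\Can$ and $\zeta\notin\Can$, we get $U<\zeta$, i.e., $\gamma_U<\infty$.

Fix a stopping time $T$ and an integer $k$. For a word $w$ with at least $k$ zeros, let $\Lambda_k(w)$ consist of the $k$ longest words of $\Lambda(w)$, and put
\[
G_w:=\{T<\infty,\ T\le\gamma_{r_w},\ K_T\in I_w\},\qquad
E_w:=\bigcap_{u\in\Lambda_k(w)}\{e_u=0,\ \zeta>b_u\}.
\]
We have $G_w\in\T_{r_w}$. By \eqref{e:order}, \eqref{e:fair} and successive conditioning, $\Q(G_w\cap E_w)\le2^{-k}\Q(G_w)$. The events $G_w$ with $w$ of a given length $n$ are disjoint. Therefore the union $\Gamma_n$ of the corresponding events $G_w\cap E_w$ has probability at most $2^{-k}$.

On $\{\gamma_U=T<\infty\}$, the event $G_{v_n}$ occurs for every $n$. So does $E_{v_n}$ for all large $n$, because the path turns left infinitely often and $b_{v_n}\to U<\zeta$. By Fatou's lemma,
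\[
\Q(\gamma_U=T<\infty)\le\liminf_n\Q(\Gamma_n)\le2^{-k}.
\]
It remains to let $k\to\infty$.
\end{proof}

\subsection{Proof of the section theorem}

\begin{proof}[Proof of Theorem \ref{t:section}]
Let $K$ be the clock given by Lemma \ref{l:clock} for $H\cap\Sigma$. As $\Can$ is Lebesgue-null, Fubini's theorem gives $\P(\lambda\zeta\in\Can\setminus\{0\})=0$ for almost every $\lambda>0$. We replace $K$ by $\lambda K$ for one such $\lambda$.

If $\P(\zeta>b_v)=0$, put $e_v:=0$. Otherwise, let $c_v$ be the sign given by Lemma \ref{l:coin} for $(a_v,b_v)$ and the probability $\P(\,\cdot\,|\zeta>b_v)$, and put $e_v:=\id_{\{c_v=1,\,\zeta>b_v\}}$. For $G\in\T_{a_v}$ and $i\in\{0,1\}$,
\[
\P(G\cap\{e_v=i,\ \zeta>b_v\})=\tfrac12\P(G\cap\{\zeta>b_v\})\le\tfrac12\P(G).
\]
So Lemma \ref{l:tree} applies with $\Q=\P$. The time $\tau:=\gamma_U$ is honest and thick, and it is finite exactly on $\{\zeta>0\}=\{H\cap\Sigma\text{ is uncountable}\}$. Its graph lies in the support of $dK$, hence in the union of $H$ and a thin set. A thick time avoids the thin set, so $\graph\tau\subset H$.

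Conversely, let $\tau$ be any thick honest time with graph in $H$. By Proposition \ref{p:idle} (d), the continuous process $A^o$ is carried by $H\cap\Sigma$. It vanishes where this set is countable, and there $\tau=\infty$ by \eqref{e:zero}.
\end{proof}

Let $\Sigma^*$ be the set of condensation points of $\Sigma$. It is the perfect part in the Cantor--Bendixson decomposition of $\Sigma$, and it is exactly where the thick honest times are found.

\begin{corollary}\label{c:kernel}
(a) There is an a.s.\ finite honest time avoiding all stopping times if and only if $\Sigma$ is a.s.\ uncountable.\\
(b) The set $\Sigma^*$ contains the graph of every thick honest time, and it is the closure of the union of countably many such graphs.
\end{corollary}

\begin{proof}
For (a), take $H=\Omega\times\R_+$. For (b), take $H=\Omega\times(s,t)$ with $s<t$ rational. If $\tau$ is thick and honest, the second assertion of the theorem, applied to the restriction of $\tau$ to $\{s<\tau<t\}$, shows that $\Sigma\cap(s,t)$ is uncountable on this event. So $\graph\tau\subset\Sigma^*$. By the first assertion, there is a thick honest time which falls in $(s,t)$ whenever $(s,t)$ meets $\Sigma^*$.
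\end{proof}

\section{The information just after an honest time}\label{s:sign}

For a random time $\tau$, let $\F_\tau$ and $\F_{\tau+}$ be the $\sigma$-fields on $\{\tau<\infty\}$ generated by the null sets and by the variables $X_\tau$, with $X$ optional and progressive respectively. The existence of a thick honest time does not by itself produce an event in $\F_{\tau+}\setminus\F_\tau$. To obtain one, we arrange that all the coins at which the path turns left show the same sign, while the coins of the past say nothing about this sign.

\begin{theorem}\label{t:sign}
Let $H$ be an optional set, let $p:=\P(H\cap\Sigma\text{ is uncountable})$, and let $0<\varepsilon<p$. There exist a thick honest time $\tau$, with $\graph\tau\subset H$ and $\P(\tau<\infty)\ge p-\varepsilon$, and a progressive process $X$ such that, under $\P(\,\cdot\,|\tau<\infty)$, the variable $X_\tau$ is a fair sign independent of $\F_\tau$. In particular $\F_{\tau+}\ne\F_\tau$.
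\end{theorem}

\begin{proof}
\emph{Step 1: the time.} Take the clock of Lemma \ref{l:clock} for $H\cap\Sigma$, multiplied by a constant so large that $E:=\{\zeta>1\}$ has probability at least $p-\varepsilon$. We work under $\Q:=\P(\,\cdot\,|E)$. By Lemma \ref{l:coin}, for each $v\in W$ there is a $\T_{b_v}$-measurable fair sign $c_v$ independent of $\T_{a_v}$. Successive conditioning gives, for every $a\in[0,1]$,
\begin{equation}\label{e:iid}
\text{the signs $c_v$ with $a_v\ge a$ are independent of each other and of $\T_a$.}
\end{equation}
Lemma \ref{l:majority} provides fair signs $\chi_v$, each a Borel function of $(c_{vw})_{w\in W}$, such that
\[
\chi_v=\mathrm{Maj}(\chi_{v0},c_v,\chi_{v1})\quad\text{a.s.},
\]
where Maj denotes the majority of three signs. Note that $\chi_v$ is $\T_{r_v}$-measurable. Put
\[
e_v:=\id_{\{\chi_{v0}\ne c_v\}}.
\]
This variable is $\T_{b_v}$-measurable, and \eqref{e:fair} holds because $\chi_{v0}$ is $\T_{a_v}$-measurable. Let $\tau$ be the restriction of $\gamma_U$ to $E$. By Lemma \ref{l:tree}, $\tau$ is honest, it is thick under $\P$, and $\{\tau<\infty\}=E$. As in the proof of Theorem \ref{t:section}, $\graph\tau\subset H$.

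The majority rule can be written as
\begin{equation}\label{e:inherit}
\chi_v=\chi_{v0}=c_v\ \text{ if }e_v=0,\qquad\chi_v=\chi_{v1}\ \text{ if }e_v=1.
\end{equation}
Hence $\chi_{v_n}=\sigma:=\chi_\emptyset$ for all $n$, and $c_{v_n}=\sigma$ at every left turn.

\emph{Step 2: $\sigma$ is $\F_{\tau+}$-measurable.} For a rational $q>0$, follow the path defined by $(e^q_v)$. Let $Y_q:=c_u$, where $u$ is the first word on this path with $b_u<K_q$ and $e_u=0$, and let $Y_q:=1$ if there is no such word. Then $Y_q$ is $\F_q$-measurable. On $\{\tau<q\}$ this path is $(v_n)$, which turns left infinitely often, and $b_{v_n}\to U<K_q$. So the word $u$ exists and $Y_q=\sigma$. Define
\[
X_t:=\limsup_{q\downarrow t,\ q>t}Y_q .
\]
The restriction of $X$ to $\Omega\times[0,t]$ is $\F_{t+\eta}\otimes\mathcal B$-measurable for each $\eta>0$. As $\ff$ is right-continuous, $X$ is progressive. Moreover $X_\tau=\sigma$ a.s.\ on $E$.

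\emph{Step 3: $\sigma$ is independent of $\F_\tau$.} Since $\tau$ is thick, (A2) shows that $\F_\tau$ is generated by the values of predictable processes at $\tau$, and $\tau>0$ a.s. So $\F_\tau$ is generated by the $\pi$-system of events $G\cap\{\tau>t\}$, with $t\ge0$ and $G\in\F_t$. We have to show that
\begin{equation}\label{e:goal}
\E_\Q[\sigma\id_G\id_{\{\tau>t\}}]=0.
\end{equation}

The events $\{\gamma_{l_{v_n}}>t\}$ increase a.s.\ to $\{\tau>t\}$. Indeed, if $\tau>t$ and $\gamma_{l_{v_n}}\le t$ for all $n$, then $K_t=U$. In this case $\tau$ equals the stopping time $\inf\{r:K_r>K_t\}$, which happens with probability zero.

Next, for any word $w$ of length $n$, we have a.s.
\begin{equation}\label{e:split}
\{v_n=w\}=N_w\cap\bigcap_{u\in\Lambda(w)}\{c_u=\chi_w\},\qquad
N_w:=\bigcap_{u:\ u1\text{ prefix of }w}\{e_u=1\}.
\end{equation}
If $v_n=w$, the right-hand side occurs by Step 1. Conversely, assume that the right-hand side occurs, and go through the proper prefixes $u$ of $w$ from the longest to the shortest. By \eqref{e:inherit} and induction, $e_u$ is the letter which follows $u$ in $w$, and $\chi_u=\chi_w$. Hence $v_n=w$.

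The event $N_w\cap G\cap\{\gamma_{l_w}>t\}$ belongs to $\T_{l_w}$ by \eqref{e:order}. By \eqref{e:order} and \eqref{e:iid}, the variables $\chi_w$ and $c_u$, $u\in\Lambda(w)$, are independent fair signs, independent of $\T_{l_w}$. Therefore
\[
\E_\Q\Big[\chi_w\prod_{u\in\Lambda(w)}\id_{\{c_u=\chi_w\}}\,\Big|\,\T_{l_w}\Big]=2^{-\#\Lambda(w)}\,\E_\Q[\chi_w]=0.
\]
Since $\sigma=\chi_w$ on $\{v_n=w\}$, it follows from \eqref{e:split} that $\E_\Q[\sigma\id_G\id_{\{\gamma_{l_w}>t\}}\id_{\{v_n=w\}}]=0$. Summing over the words of length $n$ and letting $n\to\infty$ gives \eqref{e:goal}.
\end{proof}

\begin{remark}
One cannot ask for more than one sign. By \cite{beksy}, for an honest time of a Brownian filtration, $\F_{\tau+}$ is generated by $\F_\tau$ and at most one further event.
\end{remark}

\section{Link between scattered filtrations and thin honest times}\label{s:link}

\subsection{Variation and local times}
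For a semimartingale $X$, let $\mathcal V(X)$ be the closed set of instants in every neighbourhood of which $X$ has infinite variation. The local time of $X$ (at level $0$) is the continuous increasing process $L(X)$ in the Tanaka--Meyer formula \cite[Chapter IV]{protter}:
\begin{equation}\label{e:tanaka}
X^+_t=X^+_0+(\id_{\{X_->0\}}\cdot X)_t+\sum_{0<s\le t}\big(\Delta(X^+)_s-\id_{\{X_{s-}>0\}}\Delta X_s\big)+\tfrac12L_t(X).
\end{equation}
Local times at other levels are obtained by adding a constant to $X$. The next two lemmas are of a classical nature, and we prove them for completeness.

\begin{lemma}\label{l:var}
For any semimartingale $X$, the process $L(X)$ is carried by $\mathcal V(X)$.
\end{lemma}

\begin{proof}
Suppose first that $X$ has finite variation. Take $C^1$ functions $f_\eta$ with $0\le f_\eta'\le1$, such that $f_\eta=0$ on $(-\infty,0]$ and $f_\eta'=1$ on $[\eta,\infty)$. Let $\eta\downarrow0$ in the pathwise change of variables formula for $f_\eta(X)$. Dominated convergence gives \eqref{e:tanaka} with $L(X)=0$.

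In general, fix a rational $s\ge0$ and an integer $k$. Let $R$ be the minimum of $s+k$ and of the infimum of those $u>s$ for which the variation of $X$ on $[s,u]$ exceeds $k$. The adapted process $X':=X^R\id_{\ico{s,\infty}}$ has finite variation and equals $X$ on $\graph{s,R}$. By \eqref{e:tanaka}, $L(X)$ has the same increments there as $L(X')=0$. The countably many intervals $\ioo{s,R}$ cover all positive instants outside $\mathcal V(X)$.
\end{proof}

\begin{lemma}\label{l:lt}
If $\tau$ is a thick honest time, then $L(1-Z)=2A^o$.
\end{lemma}

\begin{proof}
The time $\tau$ avoids the jumps of $Z$, so $Z_{\tau-}=Z_\tau=1$ on $\{\tau<\infty\}$. Hence $A^o$ is carried by $\{Z_-=1\}$. For a rational $q$ and $u\ge q$, we have $1-Z_u\ge\P(\tau<q|\F_u)$. By (A1), $Z_-<1$ on $\ioo{\tau,\infty}$, that is, $\{Z_-=1\}\subset\graph{0,\tau}$. Taking optional projections, we get $Z=\wt Z=1$ on $\{Z_-=1\}$. So the sum in \eqref{e:tanaka} vanishes for $X=1-Z\ge0$, and
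\[
\tfrac12L(1-Z)=\id_{\{Z_-=1\}}\cdot(1-Z)=A^o-\id_{\{Z_-=1\}}\cdot m .
\]
The local martingale $\id_{\{Z_-=1\}}\cdot m$ is thus continuous and of finite variation, so it is zero.
\end{proof}

\subsection{The characterisation}
We are ready for the main result of the paper.

\begin{theorem}\label{t:main}
For an optional set $H$, the following conditions are equivalent:
\begin{enumerate}
\item[(a)] $H\cap\Sigma$ is countable;
\item[(b)] every honest time with graph in $H$ is thin;
\item[(c)] $X\id_H$ is optional for every progressive process $X$;
\item[(d)] $\F_{\tau+}=\F_\tau$ for every honest time $\tau$ with graph in $H$;
\item[(e)] $H\cap\mathcal V(M)$ is countable for every martingale $M$;
\item[(f)] $\int\id_H\,dL(X)=0$ for every semimartingale $X$.
\end{enumerate}
In particular, for $H=\Omega\times\R_+$, each of the conditions (b)--(f) holds if and only if $\ff$ is scattered.
\end{theorem}

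\begin{proof}
(a)$\Rightarrow$(c). The process $X\id_{H\cap O}$ is optional by Proposition \ref{p:idle} (b). By (A3), $H\cap\Sigma$ is a disjoint union of graphs of stopping times $T_n$. As $X$ is progressive, $X_{T_n}\id_{\{T_n<\infty\}}$ is $\F_{T_n}$-measurable. So $X\id_{H\cap\Sigma}=\sum_nX_{T_n}\id_{\graph{T_n}}$ is optional too.

(c)$\Rightarrow$(d). On $\{\tau<\infty\}$ we have $X_\tau=(X\id_H)_\tau$.

(d)$\Rightarrow$(a). This follows from Theorem \ref{t:sign}.

(a)$\Rightarrow$(e). By Proposition \ref{p:idle} (c), $\mathcal V(M)\subset\Sigma$.

(e)$\Rightarrow$(f). Write $X$ as the sum of a process of finite variation and a local martingale $M$, with localising sequence $(T_n)$ and $M_0=0$. Then $\mathcal V(X)\subset\bigcup_n\mathcal V(M^{T_n})$, so $H\cap\mathcal V(X)$ is countable. The measure $dL(X)$ has no atoms, and we conclude by Lemma \ref{l:var}.

(f)$\Rightarrow$(b). Let $\tau$ be honest with graph in $H$. Its thick part is also honest with graph in $H$, so the dual optional projection of the thick part is carried by $H$. By Lemma \ref{l:lt} and (f), this projection is zero. The thick part is therefore infinite, and $\tau$ is thin.

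(b)$\Rightarrow$(a). This follows from Theorem \ref{t:section}.
\end{proof}

\begin{remark}
(a) In the terminology of \cite{beksy}, the equivalence of (a) and (d) identifies the filtrations of splitting multiplicity one.\\
(b) By \cite[Theorem 6.2]{acj}, an honest time is thin if and only if $Z_\tau<1$ on $\{\tau<\infty\}$. This inequality is a standing assumption in the study of arbitrage after honest times in \cite{acdj}. It holds for all honest times exactly when $\ff$ is scattered.
\end{remark}

\subsection{Examples}
The first two examples rest on a simple observation. If an $\F_t$-measurable variable is independent of $\F_s$ and has a non-atomic law, then it a.s.\ differs from any given $\F_s$-measurable variable, so that $D_{s,t}=\emptyset$.

\begin{example}\label{x:coins}
Let $(\xi_n)_{n\ge1}$ be independent Bernoulli variables with parameters $p_n\le1/2$, and let $d_n>0$ be distinct instants. Let $\F_t$ be generated by the null sets and the $\xi_n$ with $d_n\le t$. This filtration is right-continuous by the zero--one law. The family $(\xi_n:s<d_n\le t)$ has a discrete law if the corresponding $p_n$ are summable, and a non-atomic law otherwise. Accordingly $D_{s,t}$ is $\Omega$ or $\emptyset$, and
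\[
\Sigma=\{0\}\cup\Big\{t:\ \sum_{n:\,|d_n-t|<\eta}p_n=\infty\ \text{ for all }\eta>0\Big\}.
\]
For $p_n=1/2$ and $d_n=n/(n+1)$ we get $\Sigma=\{0,1\}$, so all honest times are thin. The martingale $\sum_n n^{-1}(\xi_n-\frac12)\id_{\{d_n\le t\}}$ has infinite variation, so $\ff$ is not jumping \cite{js}. The first implication in \eqref{known} is therefore strict.
\end{example}

\begin{example}\label{x:levy}
Let $\ff$ be generated by a L\'evy process in $\R^d$. If the process is compound Poisson with drift, then $\ff$ is jumping, hence scattered. In all other cases the increments have non-atomic laws \cite[Theorem 27.4]{sato}, and $\Sigma=\Omega\times\R_+$. Every optional set with uncountable sections then contains a finite thick honest time. This applies to the gamma subordinator, which has finite variation and whose filtration has no non-constant continuous martingale. The second implication in \eqref{known} is therefore strict.
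\end{example}

For Markov processes the condition can be read on the state space. Let $X$ be a c\`adl\`ag process with values in a Polish space, and let $\ff$ be the usual augmentation of its natural filtration. Assume that there is a Borel kernel $(P_x)$ such that, for each stopping time $T$, the conditional law of $X_{T+\cdot}$ given $\F_T$ is $P_{X_T}$ on $\{T<\infty\}$. Let $P^\varepsilon_x$ be the law under $P_x$ of the path stopped at $\varepsilon$. We call a state $x$ \emph{instantaneous} if $P_x^\varepsilon$ is non-atomic for every $\varepsilon>0$. In words, no fixed path is followed from $x$ for a positive time with positive probability.

\begin{proposition}\label{p:markov}
The filtration $\ff$ is scattered if and only if, a.s., $X$ is in an instantaneous state at only countably many instants.
\end{proposition}

\begin{proof}
By (A5), the set $J_\varepsilon$ of states $x$ for which $P^\varepsilon_x$ has an atom is Borel, and an atom $w^\varepsilon_x$ can be chosen as a Borel function of $x\in J_\varepsilon$. The set $I$ of instantaneous states is the complement of the union of the $J_\varepsilon$ over rational $\varepsilon>0$.

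For necessity, we show that $\{X\in I\}\subset\Sigma$. Otherwise the optional section theorem gives a stopping time $T$, not a.s.\ infinite, with graph in $\{X\in I\}\cap O$. Then there are rationals $s<t$ and $\varepsilon>0$, and an $(s,t)$-idle event $B$, such that $B\cap\{s<T<t-\varepsilon\}$ has positive probability. On this event the path $X_{T+(\cdot\wedge\varepsilon)}$ agrees with an $\F_s$-measurable path, which is $\F_T$-measurable on $\{s<T\}$. This is impossible, since $P^\varepsilon_{X_T}$ is non-atomic.

For sufficiency, suppose that $\{X\in I\}$ is countable and $\Sigma$ is not. Lemma \ref{l:clock} gives a clock $K$ carried by $\Sigma$ with $\P(\zeta>0)>0$, and
\[
\int_0^\zeta\id_I(X_{\gamma_a})\,da=\int_0^\infty\id_I(X_t)\,dK_t=0 .
\]
So there are $a\ge0$ and a rational $\varepsilon>0$ such that, with $T:=\gamma_a$, the event
\[
B:=\{T<\infty,\ X_T\in J_\varepsilon,\ X_{T+(\cdot\wedge\varepsilon)}=w^\varepsilon_{X_T}\}
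\]
has positive probability. The clock increases on every interval $(T,T+\eta)$. Hence there are rationals $s<t<t'$ such that
\[
B':=B\cap\{T<s,\ t'<T+\varepsilon,\ K_s<K_t\}
\]
has positive probability. On $B'$, the path of $X$ up to $t'$ is a measurable function of $T\wedge s$ and of the path up to $s$. Up to null sets, $\F_t\subset\sigma(X_u:u\le t')$, so $B'$ is $(s,t)$-idle. This contradicts $K_s<K_t$.
\end{proof}

\appendix

\section{Results from the general theory}\label{a:tools}

Besides the measurable projection and optional section theorems, we have used the following results.

\begin{enumerate}
\item[(A1)] For an event $B$, the martingale $z_t=\P(B|\F_t)$ vanishes from its first zero onwards, and $z$ and $z_-$ are strictly positive on $B$ (see \cite{hwy}).
\item[(A2)] For each optional set $H$ there is a predictable set $H'$ such that $H\triangle H'$ lies in a thin set. The predictable $\sigma$-field is generated by the continuous adapted processes \cite[Chapter IV]{dm}.
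\item[(A3)] A countable optional set is the union of a sequence of disjoint graphs of stopping times \cite[Chapter VI]{del}.
\item[(A4)] (Maharam's lemma, \cite[331B]{fremlin}.) Let $\mathcal A\subset\mathcal A'$ be sub-$\sigma$-fields of a probability space. If there is no event in $\mathcal A'$ of positive probability on which $\mathcal A$ and $\mathcal A'$ coincide up to null sets, then some event in $\mathcal A'$ has conditional probability $1/2$ given $\mathcal A$.
\item[(A5)] A Borel subset of a product of two Polish spaces admits a universally measurable selection on its projection (Jankov--von Neumann). If its sections are countable, then the projection is Borel and the selection can be taken Borel (Lusin--Novikov). See \cite[18.1 and 18.10]{kechris}.
\end{enumerate}

\section{An auxiliary result on the majority tree}\label{a:tree}

In the language of Aldous and Bandyopadhyay \cite{ab}, the next lemma says that a certain recursive tree process, the random and/or tree, is endogenous. General criteria for endogeny are given in \cite{ab} and by Warren \cite{warren}, and the second moment argument below is standard in that theory.

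\begin{lemma}\label{l:majority}
Let $(c_v)_{v\in W}$ be independent fair signs. There is a Borel function $\chi:\{-1,1\}^W\to\{-1,1\}$ such that the variables $\chi_v:=\chi((c_{vw})_{w\in W})$ are fair signs and satisfy $\chi_v=\mathrm{Maj}(\chi_{v0},c_v,\chi_{v1})$ a.s.
\end{lemma}

\begin{proof}
The function $\Phi(x,c,y):=(x+c+y-xcy)/2$ is affine in each variable and equals Maj on $\{-1,1\}^3$. In particular it maps $[-1,1]^3$ into $[-1,1]$. Define
\[
x^0_v:=0,\qquad x^{n+1}_v:=\Phi(x^n_{v0},c_v,x^n_{v1}).
\]
Then $x^n_v$ is a function of the signs $c_{vw}$ with $w$ of length less than $n$. The conditional expectation of $x^{n+1}_v$ given these signs is $x^n_v$. For $n=0$ this is because $x^1_v=c_v/2$. The general case follows by induction, since $\Phi$ is affine in each variable and the subtrees rooted at $v0$ and $v1$ are independent.

So $(x^n_v)_n$ is a bounded martingale. Its limit $x_v$ is centred and satisfies $x_v=\Phi(x_{v0},c_v,x_{v1})$. The three arguments are independent and centred, so the four terms of $\Phi$ are orthogonal. Hence $q:=\E[x_v^2]$, which does not depend on $v$, satisfies $4q=1+2q+q^2$. Thus $q=1$ and $|x_v|=1$ a.s. It suffices to put $\chi:=1$ if $\limsup_nx^n_\emptyset>0$, and $\chi:=-1$ otherwise.
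\end{proof}

\end{document}
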